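\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bir}{{\operatorname{bir}}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rct}{\operatorname{Rct}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\SReg}{\mathrm{SReg}}
\newcommand{\bSReg}{\SReg^{\bir}}
\newcommand{\SRegt}{\mathrm{SRegt}}
\newcommand{\bSRegt}{\SRegt^{\bir}}
\newcommand{\Oo}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Complements and strong complete regularity]{Complements for pairs of maximal strong complete regularity: a short proof}
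\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Loginov proved that a pair of maximal birational strong complete regularity has a $1$-complement of maximal regularity. We deduce their theorem directly from Kawamata--Viehweg vanishing, without the minimal model program, adjunction, or induction on the dimension. The same argument gives an $N$-complement for every positive integer $N$. We also shorten their proof of the ascending chain condition for strong complete regularity thresholds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties in this paper are defined over $\mathbb C$.

Shokurov's \emph{complete regularity} \cite{Sho00} is the largest dimension of the dual complex of a log Calabi--Yau structure on a given pair. A Fano type variety for which it is maximal has a $1$-complement or a $2$-complement \cite[Theorem 4]{FFMP25}, and the second alternative cannot be omitted. Already for pairs on a curve, it disappears once the log Calabi--Yau structure is replaced by a log Fano one.

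\begin{ex}
Let $\Delta=v+\sum b_iq_i$, where $v$ and the $q_i$ are distinct points of $\mathbb P^1$ and $b_i\geq 0$. A $1$-complement of $(\mathbb P^1,\Delta)$ consists of two points, and must include every point of coefficient at least $\frac12$. So there is none for $\Delta=v+\frac12q_1+\frac12q_2$. If $-(K_{\mathbb P^1}+\Delta)$ is ample, then $\sum b_i<1$ and a $1$-complement exists.
\end{ex}

Liu and Loginov \cite{LL26} introduced a log Fano version of complete regularity, based on the qdlt Fano type models of Xu and Zhuang \cite{XZ25}. We recall their definition. The regularity $\reg$ of an lc pair is reviewed in Definition \ref{defn: regularity}.

\begin{defn}[Strong complete regularity]\label{defn: scr}
A \emph{QF$^{\,\bir}$ model} of a pair $(X/Z,B)$ consists of a pair $(Y/Z,\Delta)$ and a birational map $g\colon Y\dashrightarrow X$ over $Z$ such that:
\begin{enumerate}
\item no divisor is contracted by $g^{-1}$, and $\Delta\geq g^{-1}_*B$;
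\item $(Y,\Delta)$ is qdlt;
\item $-(K_Y+\Delta)$ is ample$/Z$;
\item every $g$-exceptional prime divisor containing an lc center of $(Y,\Delta)$ is a component of $\Delta$.
\end{enumerate}
It is a \emph{QF model} if $g$ is a morphism. The maximum of $\reg(Y,\Delta)$ over all QF$^{\,\bir}$ models (resp.\ QF models) is denoted by $\bSReg(X/Z,B)$ (resp.\ $\SReg(X/Z,B)$). For a point $z\in Z$, not necessarily closed, $\bSReg(X/Z\ni z,B)$ is the maximum of $\reg(Y/U\ni z,\Delta)$ over all open neighborhoods $U$ of $z$ and all QF$^{\,\bir}$ models over $U$. Each maximum is $-1$ if there is no model.
\end{defn}

\medskip
\noindent\textbf{Complements in the case of maximal regularity.}
Our main purpose is to give a short proof of the following theorem, in which the coefficients of $B$ are arbitrary real numbers.

\begin{thm}[{\cite[Theorem 1.5]{LL26}}]\label{thm: main}
Let $(X/Z\ni z,B)$ be a pair and set $r:=\dim X-1-\dim z$. If $\bSReg(X/Z\ni z,B)\geq r$, then equality holds, and $(X/Z\ni z,B)$ has a $1$-complement $(X/Z\ni z,B^+)$ with $\reg(X/Z\ni z,B^+)=r$.
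\end{thm}

The proof in \cite{LL26}, which is the only earlier one we know, first runs minimal model programs to pass to a reduced model and then to a qdlt anti-ample model \cite[\S\S3.3--3.4]{LL26}. It then proceeds by induction on the dimension, lifting a complement from a boundary divisor by means of vanishing, inversion of adjunction, and the connectedness principle \cite[\S4]{LL26}.

We stay on the given model $(Y,\Delta)$ and lift from a point. By maximality, $(Y,\Delta)$ has an lc center whose generic point $v$ is closed in the fiber over $z$. Let $T$ be the sum of the components of $\Delta$ of coefficient at least $\frac12$. Then
$$-(K_Y+T)=K_Y+(2\Delta-T)-2(K_Y+\Delta).$$
The divisor $2\Delta-T$ is effective and equals $\Delta$ near $v$. Its singularities elsewhere may be bad, but this does not prevent vanishing from producing $G\in|-(K_Y+T)|$ that misses $v$. The same lifting statement, applied to the trivial line bundle, shows that $(Y,T+G)$ is automatically lc over $z$. Its image on $X$ is the required complement. Replacing $2$ by $N+1$ gives an $N$-complement for every $N$ (Theorem \ref{thm: N-complement}).

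The techniques are classical. The rounding of $(N+1)\Delta$ is the usual one in Shokurov's theory of complements (cf.\ \cite{PS01,Bir19}), and the principle that complements should lift from minimal lc centers is stated in \cite{Mor24,FFMP25}. Our lifting statement, Proposition \ref{prop: lift}, is the standard combination of perturbation and Nadel vanishing at a zero-dimensional lc center; see \cite[Theorem 1.2]{Fuj09} and the discussion after it, and see \cite[Lemma 3.1]{ST21} for Nadel vanishing with Weil divisors. When $Z$ is a point, the automatic log canonicity also follows from Ambro's theorem that the non-lc locus of a log Calabi--Yau pair meets every lc center \cite[Theorem 6.3]{Amb14}. We use none of these results, and prove what we need. Our contribution is the observation that this one statement, applied twice on the unmodified model, gives all of Theorem \ref{thm: main}.

\medskip
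\noindent\textbf{Thresholds.}
For an $\mathbb R$-Cartier $\mathbb R$-divisor $D\geq0$ on $X$ and an integer $0\leq n<\dim X$, put
$$\SRegt^{(\bir)}_n(X/Z,B;D):=\inf\{t\geq 0\mid \SReg^{(\bir)}(X/Z,B+tD)<n\}\in[0,+\infty].$$
The second theorem of \cite{LL26} can also be proved without changing the model.

\begin{thm}[{\cite[Theorem 1.7]{LL26}}]\label{thm: acc}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,+\infty)$. The thresholds $\bSRegt_n(X/Z,B;D)$ and $\SRegt_n(X/Z,B;D)$, where $\dim X=d$, $0\leq n<d$, and $B$ and $D$ have coefficients in $\Gamma$, lie in an ACC set that depends only on $d$ and $\Gamma$.
\end{thm}

Here the simplification is more modest. We follow \cite{LL26} in using the ACC for $\mathbb R$-complementary thresholds, which is a deep theorem, and a convex combination of boundaries. What we remove is the construction of reduced models. Theorem \ref{thm: main} does not depend on this part.

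\subsection*{Structure of the paper}
Section \ref{sec: preliminaries} contains the definitions and the vanishing theorem. Section \ref{sec: scr} records two elementary facts about the models in Definition \ref{defn: scr}. Theorem \ref{thm: main} is proved in Section \ref{sec: complements}, and Theorem \ref{thm: acc} in Section \ref{sec: acc}.

\section{Preliminaries}\label{sec: preliminaries}

Our conventions are those of \cite{LL26}; see \cite{KM98} for background.

\subsection{Pairs}

A \emph{contraction} is a projective morphism $\pi\colon X\to Z$ of normal quasi-projective varieties with $\pi_*\Oo_X=\Oo_Z$. A \emph{pair} $(X/Z,B)$ is a contraction together with an $\mathbb R$-divisor $B\geq0$ such that $K_X+B$ is $\mathbb R$-Cartier. For a point $z\in Z$, we write $\dim z$ for the dimension of its closure and $X_z$ for the fiber. To \emph{shrink} $Z$ is to replace it by an open neighborhood of $z$, and every variety over $Z$ by the preimage of that neighborhood.

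The log discrepancy of a prime divisor $E$ over $X$ is denoted by $a(E,X,B)$. If it is zero, then $E$ is an \emph{lc place} and its center on $X$ is an \emph{lc center}. An lc pair has finitely many lc centers. The closed sets where $(X,B)$ fails to be klt and lc are denoted by $\Nklt(X,B)$ and $\Nlc(X,B)$.

\begin{defn}
An lc pair is \emph{qdlt} if it is $\mathbb Q$-factorial and log toroidal on an open set containing the generic points of all its lc centers (cf.\ \cite[Definition 35]{dFKX17}). Here \emph{log toroidal} means locally analytically isomorphic to a toric variety with an invariant boundary.
\end{defn}

\begin{defn}\label{defn: regularity}
Let $(X,B)$ be lc, let $f\colon W\to X$ be a log resolution, and write $K_W+B_W=f^*(K_X+B)$. A \emph{stratum} is an irreducible component of an intersection of one or more components of $B_W$ of coefficient $1$. The \emph{regularity} $\reg(X,B)$ is the dimension of the associated dual complex. That is, it is the maximum of $\operatorname{codim}_W\Sigma-1$ over all strata $\Sigma$, or $-1$ if there is no stratum. It does not depend on $f$ (cf.\ \cite[Proposition 11]{dFKX17}). The minimum of $\reg(\pi^{-1}(U),B|_{\pi^{-1}(U)})$ over the open neighborhoods $U$ of $z$ is denoted by $\reg(X/Z\ni z,B)$.
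\end{defn}

\begin{defn}
Let $B$ be an $\mathbb R$-divisor on $X$ with coefficients in $[0,1]$, and let $(X/Z,B^+)$ be an lc pair. It is an \emph{$\mathbb R$-complement} of $(X/Z,B)$ if $K_X+B^+\sim_{\mathbb R,Z}0$ and $B^+\geq B$. For a positive integer $N$, it is an \emph{$N$-complement} of $(X/Z,B)$ if
$$N(K_X+B^+)\sim_Z0\quad\text{and}\quad NB^+\geq T_N(B):=N\lfloor B\rfloor+\lfloor(N+1)\{B\}\rfloor.$$
For a complement of $(X/Z\ni z,B)$, all of this is required only after shrinking $Z$.
\end{defn}

The operator $T_N$ replaces each coefficient $b$ by $\min\{N,\lfloor(N+1)b\rfloor\}$. In particular, it preserves inequalities.

\subsection{Vanishing}

We use the Kawamata--Viehweg vanishing theorem in the following form.

\begin{thm}[{\cite[Theorem 1-2-3]{KMM87}, \cite[Theorem 3.2.9]{Fuj17}}]\label{thm: kv}
Let $p\colon W\to Z$ be a projective surjective morphism from a smooth variety. Let $M$ be an $\mathbb R$-divisor on $W$ that is nef$/Z$ and big$/Z$, and whose fractional part has snc support. Then $R^ip_*\Oo_W(K_W+\lceil M\rceil)=0$ for all $i>0$.
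\end{thm}

Recall also that if $f\colon W\to X$ is a log resolution of a pair $(X,B)$, then the \emph{multiplier ideal} $\mathcal J(X,B):=f_*\Oo_W(\lceil K_W-f^*(K_X+B)\rceil)\subset\Oo_X$ has zero set $\Nklt(X,B)$.

\section{Strong complete regularity}\label{sec: scr}

In this section we extract from the definitions the two facts that we need. The first describes a qdlt pair along an lc center.

\begin{lem}\label{lem: qdlt}
Let $v$ be the generic point of an lc center of a qdlt pair $(Y,\Delta)$. Then $v\in\Supp\Delta$. Near $v$, the divisor $\Delta$ is reduced and $\mathbb Q$-Cartier, and $K_Y+\Delta$ is Cartier.
\end{lem}

\begin{proof}
The lc centers of an lc toric pair are the proper orbit closures such that all invariant prime divisors containing them have coefficient $1$. So the given center lies in $\Supp\Delta$, and near some closed point of it $(Y,\Delta)$ is analytically isomorphic to a toric variety with its full boundary. There $\Delta$ is reduced, and $\Oo_Y(K_Y+\Delta)$ is generated by the invariant form $\bigwedge_i dx_i/x_i$. Being reduced and being Cartier are open conditions that can be tested analytically, so they hold near $v$. Finally, $Y$ is $\mathbb Q$-factorial near $v$.
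\end{proof}

The second says that maximal regularity is detected at one closed point of the fiber.

\begin{lem}\label{lem: point}
Let $(Y/Z\ni z,\Delta)$ be an lc pair and set $r:=\dim Y-1-\dim z$.
\begin{enumerate}
\item $\reg(Y/Z\ni z,\Delta)\leq r$.
\item Assume that $\reg(Y/Z\ni z,\Delta)=r\geq0$. Then $(Y,\Delta)$ has an lc center whose generic point $v$ is a closed point of $Y_z$, with the following property. If a pair $(Y,\Delta')$ is lc over a neighborhood of $z$ and $\Delta'=\Delta$ near $v$, then $\reg(Y/Z\ni z,\Delta')=r$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a log resolution of $(Y,\Delta)$. The strata that survive every shrinking of $Z$ are those whose image contains $z$. They have dimension at least $\dim z$, which gives (1).

In case (2), one of them, say $\Sigma$, has dimension exactly $\dim z$. Its image in $Y$ is an lc center that is generically finite over $\overline{\{z\}}$, so the generic point $v$ of this center is closed in $Y_z$. Given a small neighborhood $U$ of $z$, choose a neighborhood $Y'$ of $v$ lying over $U$ on which $\Delta'=\Delta$. Since $\Sigma$ meets the preimage of $Y'$, we have $\reg(Y',\Delta'|_{Y'})\geq r$. Regularity cannot increase on passing to an open subset, so $(Y,\Delta')$ has regularity at least $r$ over $U$. Now apply (1) to $\Delta'$.
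\end{proof}

\section{Complements}\label{sec: complements}

In this section we prove the following theorem. Theorem \ref{thm: main} is the case $N=1$.

\begin{thm}\label{thm: N-complement}
Let $(X/Z\ni z,B)$ be a pair with $\bSReg(X/Z\ni z,B)\geq r:=\dim X-1-\dim z$. Then equality holds, and for every positive integer $N$ there is an $N$-complement $(X/Z\ni z,B^+)$ of $(X/Z\ni z,B)$ with $\reg(X/Z\ni z,B^+)=r$.
\end{thm}

We begin with the lifting statement. Note that away from $v$, the divisor $L$ need not be $\mathbb Q$-Cartier and nothing is assumed about the singularities of $\Theta$.

\begin{prop}\label{prop: lift}
Let $\pi\colon Y\to Z$ be a contraction, $z\in Z$ a point, $v$ a closed point of $Y_z$, and $V$ the closure of $v$ in $Y$. Let $L$ be a Weil divisor and $\Theta\geq0$ an $\mathbb R$-divisor on $Y$ such that:
\begin{enumerate}
\item $L-K_Y-\Theta$ is $\mathbb R$-Cartier and ample$/Z$;
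\item on a neighborhood of $v$, the divisor $L$ is Cartier, $(Y,\Theta)$ is qdlt, and $V$ is an lc center of $(Y,\Theta)$.
\end{enumerate}
Then, after shrinking $Z$, there is a section $\sigma\in H^0(Y,\Oo_Y(L))$ that generates $\Oo_Y(L)$ at $v$ and, if $L$ is Cartier, vanishes on $\Nlc(Y,\Theta)$.
\end{prop}

\begin{proof}
Let $Y^\circ$ be the open set where $L$ is Cartier. By (1), $K_Y+\Theta$ is $\mathbb R$-Cartier on $Y^\circ$.

\smallskip
\noindent\textit{Step 1. We perturb $\Theta$ so that its non-klt locus near $v$ is $V$.}
By Lemma \ref{lem: qdlt}, a positive multiple of $\Theta$ has a local equation $s\in\Oo_{Y,v}$, and $s$ vanishes on every lc center through $v$. By prime avoidance, there is $0\neq h\in\mathfrak m_v$ that does not vanish identically on any lc center strictly containing $V$. Fix an lc place $E$ with center $V$, and put $\varphi:=h^k/s$ with $k:=\ord_Es$. Then
\begin{equation}\label{eq: orders}
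\ord_E\varphi\geq0,\qquad \ord_F\varphi<0\ \text{ for every lc place $F$ whose center strictly contains $V$}.
\end{equation}

Since $Y$ is quasi-projective, some effective Cartier divisor misses $v$ and contains all components of $\Div(\varphi)$ that miss $v$. Adding a large multiple of it to $\Div(\varphi)$, we get a Cartier divisor $P$ that equals $\Div(\varphi)$ near $v$ and whose negative part is supported in $\Theta$.

Let $f\colon W\to Y$ be a projective resolution such that the exceptional locus and the strict transforms of $\Supp\Theta$ and $\Supp P$ together form an snc divisor $\Lambda$. We claim that for $0<\epsilon\ll1$, the divisor $\Theta':=\Theta+\epsilon P$ satisfies:
\begin{itemize}
\item[(a)] $\Theta'\geq0$, and $A:=L-K_Y-\Theta'$ is ample$/Z$;
\item[(b)] $\Nlc(Y^\circ,\Theta)\subset\Nklt(Y^\circ,\Theta')$;
\item[(c)] $\Nklt(Y^\circ,\Theta')=V$ near $v$.
\end{itemize}
Part (a) follows from the choice of $P$ and the openness of ampleness. The loci in (b) and (c) are computed by the finitely many components $F$ of $\Lambda$ over $Y^\circ$, and
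$$a(F,Y^\circ,\Theta')=a(F,Y^\circ,\Theta)-\epsilon\ord_FP.$$
For small $\epsilon$, the nonzero log discrepancies of these components keep their signs. This gives (b). Together with \eqref{eq: orders}, it shows that $a(F,Y^\circ,\Theta')>0$ whenever the center of $F$ strictly contains $V$. Since $a(E,Y^\circ,\Theta')\leq0$ by \eqref{eq: orders}, we get (c).

\smallskip
\noindent\textit{Step 2. We lift a local generator.}
Choose $K_W$ with $f_*K_W=K_Y$, and put
$$\mathcal F:=f_*\Oo_W(K_W+\lceil f^*A\rceil).$$
Since $f_*(K_W+\lceil f^*A\rceil)=L-\lfloor\Theta'\rfloor\leq L$, this is a subsheaf of $\Oo_Y(L)$. On $Y^\circ$ it equals $\mathcal J(Y^\circ,\Theta')\cdot\Oo_Y(L)$, by the projection formula. The divisor $f^*A$ is nef$/Z$ and big$/Z$, and its fractional part is supported in $\Lambda$. So the Leray spectral sequence and Theorem \ref{thm: kv} give
$$R^1\pi_*\mathcal F\subset R^1(\pi\circ f)_*\Oo_W(K_W+\lceil f^*A\rceil)=0.$$

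Let $Y'\subset Y^\circ$ be a neighborhood of $v$ on which $(Y,\Theta)$ is lc, the equality in (c) holds, and $\Oo_Y(L)$ has a generator $e$. Since $V\cap Y_z=\{v\}$, the closed set $\pi(V\setminus Y')$ does not contain $z$. Shrinking $Z$, we may assume that $V\subset Y'$ and that $Z$ is affine. Then $H^1(Y,\mathcal F)=0$.

The quotient $\Oo_Y(L)/\mathcal F$ is zero on $Y'\setminus V$. So the class of $e$ on $Y'$ and the zero section on $Y\setminus V$ glue to a global section of this quotient. Lift it to $\sigma\in H^0(Y,\Oo_Y(L))$. At $v$ we have $\sigma-e\in\mathcal F_v\subset\mathfrak m_ve$, so $\sigma$ is a generator there. On $Y\setminus V$, the section $\sigma$ lies in $\mathcal F$. If $L$ is Cartier, then $Y^\circ=Y$ and $\Nlc(Y,\Theta)$ is disjoint from $Y'\supset V$, so $\sigma$ vanishes on it by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: N-complement}]
Lemma \ref{lem: point}(1), applied to each model, gives $\bSReg(X/Z\ni z,B)=r$. If $r=-1$, then $X\to Z$ is birational and $z$ is the generic point of $Z$. After shrinking $Z$, the variety $X$ is smooth, $B=0$, and $K_X\sim0$, so we take $B^+=0$.

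Assume that $r\geq0$. After shrinking $Z$, there is a QF$^{\,\bir}$ model $g\colon(Y,\Delta)\dashrightarrow(X,B)$ with $\reg(Y/Z\ni z,\Delta)=r$. Let $v$ be the point given by Lemma \ref{lem: point}(2).

\smallskip
\noindent\textit{Step 1. Construction of the complement on $Y$.}
Put
$$T:=T_N(\Delta),\qquad L:=-NK_Y-T,\qquad \Theta:=(N+1)\Delta-T\geq0.$$
Then $L-K_Y-\Theta=-(N+1)(K_Y+\Delta)$ is ample$/Z$. By Lemma \ref{lem: qdlt}, near $v$ we have $T=N\Delta$ and $\Theta=\Delta$, and $L=-N(K_Y+\Delta)$ is Cartier. After shrinking $Z$, Proposition \ref{prop: lift} gives a Weil divisor $0\leq G\sim L$ with $v\notin\Supp G$. Thus $\Delta^+:=\frac1N(T+G)$ satisfies
$$N(K_Y+\Delta^+)\sim0,\qquad N\Delta^+\geq T_N(\Delta),\qquad \Delta^+=\Delta\ \text{ near }v.$$

\smallskip
\noindent\textit{Step 2. Log canonicity.}
Put $\Theta_\delta:=(1-\delta)\Delta^++\delta\Delta$ with $0<\delta\ll1$. Computing on a fixed log resolution, we see that $\Nlc(Y,\Delta^+)\subset\Nlc(Y,\Theta_\delta)$. Moreover, $\Theta_\delta=\Delta$ near $v$, and
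$$-(K_Y+\Theta_\delta)\sim_{\mathbb R}-\delta(K_Y+\Delta)$$
is ample$/Z$. Apply Proposition \ref{prop: lift} to the zero divisor and $\Theta_\delta$. After shrinking $Z$, we get a regular function on $Y$ that is nonzero at $v$ and vanishes on $\Nlc(Y,\Delta^+)$. Since $Y\to Z$ is a contraction, it is the pullback of a function on $Z$ that is nonzero at $z$. Shrink $Z$ so that this function is invertible. Then $(Y,\Delta^+)$ is lc, and $\reg(Y/Z\ni z,\Delta^+)=r$ by Lemma \ref{lem: point}(2).

\smallskip
\noindent\textit{Step 3. Descent to $X$.}
Write $\Delta^+=-\frac1N\Div_Y(\omega)$ for a rational $N$-canonical form $\omega$, and put $B^+:=-\frac1N\Div_X(\omega)$. Then $N(K_X+B^+)\sim0$. On a common log resolution $W$, the pairs $(X,B^+)$ and $(Y,\Delta^+)$ have the same log pullback, namely $-\frac1N\Div_W(\omega)$. Hence $(X,B^+)$ is lc and $\reg(X/Z\ni z,B^+)=r$. Since $g^{-1}$ contracts no divisor, we have $B^+=g_*\Delta^+$. As $g_*\Delta\geq B$, it follows that
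\[
NB^+\geq T_N(g_*\Delta)\geq T_N(B).\qedhere
\]
\end{proof}

\section{ACC for strong complete regularity thresholds}\label{sec: acc}

In this section we prove Theorem \ref{thm: acc}. Let $Y$ be \emph{of Fano type} over $Z$, which means that $-(K_Y+\Delta_0)$ is ample$/Z$ for some klt pair $(Y/Z,\Delta_0)$. For $\mathbb R$-divisors $C,D\geq0$ on $Y$ such that $(Y/Z,C)$ has an $\mathbb R$-complement, put
$$\Rct(Y/Z,C;D):=\sup\{t\geq0\mid (Y/Z,C+tD)\text{ has an $\mathbb R$-complement}\}.$$
This number is unchanged by a small $\mathbb Q$-factorialization of $Y$, so we need not assume that $K_Y+C$ or $D$ is $\mathbb R$-Cartier. As in \cite{LL26}, we rely on the following theorem of Han, Liu, and Shokurov.

\begin{thm}[{\cite{HLS24}, \cite[Theorem 21]{Sho20}}]\label{thm: rct}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,+\infty)$. The numbers $\Rct(Y/Z,C;D)$, where $Y$ is of Fano type over $Z$, $\dim Y=d$, and $C$ and $D$ have coefficients in $\Gamma$, form an ACC set $\mathcal R(d,\Gamma)\subset[0,+\infty]$.
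\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: acc}]
The set
$$\Gamma':=\{0,+\infty\}\cup\mathcal R(d,\Gamma\cup\{1\})\cup\left\{\frac{1-b}{c}\ \middle|\ b,c\in\Gamma\cup\{0\},\ b\leq1,\ c>0\right\}$$
satisfies the ACC. Let $\tau:=\SRegt^{(\bir)}_n(X/Z,B;D)$. We show that for every $0\leq s<\tau$ there is $\rho\in\Gamma'$ with $s\leq\rho\leq\tau$. The largest element of $\Gamma'\cap[0,\tau]$ must then be $\tau$, which proves the theorem.

Choose a QF$^{(\bir)}$ model $g\colon(Y,\Delta)\dashrightarrow(X,B+sD)$ with $\reg(Y,\Delta)\geq n$, and put $S:=\lfloor\Delta\rfloor$. We first check that $Y$ is of Fano type over $Z$. By Lemma \ref{lem: qdlt}, $S$ contains all lc centers of $(Y,\Delta)$, and some positive multiple $mS$ is Cartier at their generic points. For a sufficiently ample Cartier divisor $H$, the sheaf $\Oo_Y(H+mS)$ is globally generated, so some $M\in|H+mS|$ contains no lc center. Then $M-mS$ is Cartier and has negative order along every lc place. For $0<\epsilon\ll1$, the pair $(Y,\Delta+\epsilon(M-mS))$ is therefore klt, and its log canonical divisor is anti-ample$/Z$.

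Let $B'$ and $D'$ be the strict transforms of $B$ and $D$ on $Y$, with the components of $S$ removed. Put
$$\rho:=\min\bigl\{\Rct(Y/Z,S+B';D'),\ \sup\{t\geq 0\mid B+tD\text{ has coefficients}\leq1\}\bigr\}.$$
Since $(Y,\Delta)$ is lc and $-(K_Y+\Delta)$ is ample$/Z$, the pair $(Y/Z,\Delta)$ has an $\mathbb R$-complement by Bertini's theorem. Also $\Delta\geq S+B'+sD'$ and $g_*\Delta\geq B+sD$. So $\rho$ is defined, $\rho\geq s$, and $\rho\in\Gamma'$.

To prove that $\rho\leq\tau$, let $0\leq t<t'<\rho$ and let $(Y/Z,\Omega)$ be an $\mathbb R$-complement of $(Y/Z,S+B'+t'D')$. Choose $0<u<1$ with $(1-u)t'\geq t$, and put $\Delta':=(1-u)\Omega+u\Delta$. Then $(Y,\Delta')$ is lc, $-(K_Y+\Delta')$ is ample$/Z$, and
$$\Delta'\geq S+B'+tD'\geq g^{-1}_*(B+tD),$$
where the last inequality holds because $B+tD$ has coefficients at most $1$.

Since $u>0$, every lc place of $(Y,\Delta')$ is an lc place of $(Y,\Delta)$. Conversely, near the generic point of an lc center of $(Y,\Delta)$ we have $\Delta=S\leq\Omega$. As $(Y,\Omega)$ is lc, this forces $\Omega=\Delta=\Delta'$ near that point. Thus $(Y,\Delta')$ is qdlt and has the same lc places, hence the same regularity, as $(Y,\Delta)$. It satisfies Definition \ref{defn: scr}(4) because $\Supp\Delta'\supset\Supp\Delta$. So $(Y/Z,\Delta')$, with the same map $g$, is a QF$^{(\bir)}$ model of $(X/Z,B+tD)$ of regularity at least $n$. This holds for every $0\leq t<\rho$, so $\rho\leq\tau$.
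\end{proof}

\end{document}
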